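# Generalized gradient flows from two monotone functions: a short proof of Ruf's existence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ruf's existence and approximation theorem for doubly nonlinear evolutions in dual Banach spaces. The energy may be nonconvex. The dissipation potential may be infinite-valued, state-dependent and merely measurable in time. The limit passage is carried out on two monotone real functions and uses no Young measures. Three examples show that the small corrections we make to the printed statement are necessary.

## 1. Introduction

We study the problem

$$\xi(t)\in F_t(u(t)),\qquad -\xi(t)\in\partial\phi_{t,u(t)}(u'(t))\quad\text{for a.e. }t,\qquad u(0)=u_0, \tag{1}$$

where $F_t$ is a generalized subdifferential of an energy $\mathcal E_t$.

**Known results.** Rossi and Savaré [RS] treated nonconvex gradient flows in Hilbert spaces by minimizing movements and Young measures. Mielke, Rossi and Savaré [MRS] extended this method to separable reflexive spaces and finite, superlinear, time-independent potentials. Ruf [R, Theorem 2.1] extended it to the setting below. I know of no other proof of his theorem.

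Mielke and Rossi [MR2] have since sharpened the one-step estimate. Pinzi, Riva and Savaré [PRS] found an existence proof without time discretization. It is set in separable reflexive spaces and uses the superposition principle, a minimax theorem and a Hamilton–Jacobi comparison.

**What is new.** Our proof follows two real functions: the accumulated dissipation $A_n$, which is monotone, and the accumulated minimum value $J_n$, which is monotone after a fixed function is subtracted. The derivative of $\lim A_n$ controls the velocity, and $\liminf(-J_n')$ controls the force. This gives the following replacements.

| In [R] | Here |
|---|---|
| Young measures in weak* topologies and biting limits | Fatou's lemma for $-J_n'$ |
| A lower semicontinuity theorem for Young measures | Differentiating a scalar Fenchel inequality |
| A chain rule for Young measures, then a minimizing selection | The assumed chain rule, applied to any selection |
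| A Scorza–Dragoni theorem and adapted partitions | A shifted uniform grid |
| Discrete Gronwall, approximate subdifferentials, convergence of resolvents | One comparison inequality |

Existence does not even require measurable variational interpolants or discrete forces. Ruf's radial superlinearity hypothesis is not needed either.

**Credit.** The variational interpolant and the differentiation of its value are De Giorgi's; see [AGS, MRS, MR2]. Controlling the force by a scalar quantity is the viewpoint of the metric theory [AGS] and of [MR1]. Time-dependent subsequences are familiar from [DFT]. Averaging over shifted grids is a classical device [D].

Apart from textbook real and convex analysis, we use one result, which [R] also uses.

**Selection theorem** [CV, III.22–23]. *Let $I$ be an interval, $Z$ a Suslin space, and $\Sigma\subset I\times Z$ Lebesgue$\,\otimes\,$Borel measurable. The projection of $\Sigma$ to $I$ is Lebesgue measurable, and there is a measurable map on this projection whose graph lies in $\Sigma$.*

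## 2. The theorem

Let $0<T\le\infty$, let $I$ be the closure of $[0,T)$ in $\mathbb R$, and put $I_N=I\cap[0,N]$. Let $V=W^*$ and $X=Y^*$, with $W,Y$ separable Banach spaces. **Convergence and Borel sets in $V$ and $X$ refer to the weak\* topologies.** Closed balls are compact and metrizable, and both spaces are Suslin. Fix a Borel bilinear form $\langle\xi,v\rangle$ on $X\times V$ and a countable dense $\mathbb Q$-subspace $W_0\subset W$.

The data are:

- an energy $\mathcal E:I\times V\to(0,\infty]$ with domain $I\times D$;
- sets $F_t(y)\subset X$ for $y\in D$, and real numbers $P_t(y,\xi)$ for $\xi\in F_t(y)$;
- convex functions $\phi_{t,y}:V\to[0,\infty]$ with $\phi_{t,y}(0)=0$, for $y\in D$.

Write $\phi^*_{t,y}$ for the conjugate on $X$ and $\phi^\circ_{t,y}$ for the conjugate on $W$. Both are nonnegative. Subdifferentials are taken in $X$. We assume that $\phi$, $\phi^*$, $P$ and the graph of $F$ are Lebesgue$\,\otimes\,$Borel measurable. Put

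$$K_N=\{y:\|y\|\le N,\ \mathcal E_0(y)\le N\}.$$

The following hypotheses hold for all $N\in\mathbb N$ and $s,t\in I$.

**(E1)** $\mathcal E_t$ is sequentially lower semicontinuous.

**(E2)** For a fixed $0\le f\in L^1_{\rm loc}(I)$ and all $y\in D$, we have $|\mathcal E_t(y)-\mathcal E_s(y)|\le\mathcal E_s(y)\,|\int_s^tf|$. For $t<T$ and $\xi\in F_t(y)$,

$$\liminf_{\delta\downarrow0}\frac{\mathcal E_{t+\delta}(y)-\mathcal E_t(y)}{\delta}\le P_t(y,\xi)\le f(t)\mathcal E_t(y).$$

**(E3)** If $y_n\to y$ in $K_N$, $F_t(y_n)\ni\xi_n\to\xi$ and $P_t(y_n,\xi_n)\to p\in\mathbb R$, then $\xi\in F_t(y)$ and $p\le P_t(y,\xi)$.

**(D1)** If $t\in I_N$ and $\mathcal E_0(y)\le N$, then $\|v\|\le C_N(1+\phi_{t,y}(v))$ and $\|\xi\|\le C_N(1+\phi^*_{t,y}(\xi))$.

**(D2)** For $w\in W$, the function $m_{N,w}(t)=\sup_{y\in K_N}\phi^\circ_{t,y}(w)$ is integrable on $I_N$.

**(D3)** $\phi_t$ and $\phi_t^*$ are sequentially lower semicontinuous on $K_N\times V$ and $K_N\times X$.

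**(D4)** If $\eta\in\partial\phi_{t,y}(v)$, the left derivative of $\lambda\mapsto\phi_{t,y}(\lambda v)$ at $1$ equals $\langle\eta,v\rangle$.

**(SR)** There is a fixed $r^*>0$ with the following property. Suppose $0\le t-s<r^*$, $t<T$, $0<\theta<r^*$ and $y\in D$. If $z$ minimizes $\theta\phi_{s,y}((\cdot-y)/\theta)+\mathcal E_t$, then some $\zeta\in F_t(z)$ satisfies $-\zeta\in\partial\phi_{s,y}((z-y)/\theta)$.

By (E1) and (E2), $K_N$ is compact and $\mathcal E$ is jointly sequentially lower semicontinuous. Energies at different times in $I_N$ are uniformly comparable.

### Chain rules

A *curve* is a map $u(t)=u(0)+\int_0^tu'$, where the integral is weak\*, $u'$ is measurable and $\|u'\|\in L^1_{\rm loc}(I)$. Along a curve we abbreviate $\phi_{t,u(t)}$, $\phi^*_{t,u(t)}$ and $P_t(u(t),\cdot)$ to $\phi$, $\phi^*$ and $P$.

A curve $u$ and a measurable $\xi:I\to X$ form an *admissible pair* if $\xi(t)\in F_t(u(t))$ a.e., $\mathcal E_t(u(t))$ is locally bounded, and $\phi(u')$, $\phi^*(-\xi)$, $P(\xi)$ belong to $L^1_{\rm loc}(I)$. Then $\|\xi\|\in L^1_{\rm loc}(I)$ by (D1). Set

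$$G(t)=\mathcal E_t(u(t))+\int_0^t\big[\phi(u')+\phi^*(-\xi)-P(\xi)\big],\qquad \Gamma=\phi(u')+\phi^*(-\xi)+\langle\xi,u'\rangle .$$

We have $\Gamma\ge0$, with equality exactly when $-\xi\in\partial\phi(u')$. The energy identity says that $G$ is constant. The two versions of the chain rule $\frac d{dt}\mathcal E_t(u)\ge\langle\xi,u'\rangle+P(\xi)$ read as follows.

**(CR)** For every admissible pair, $G'\ge\Gamma$ in distributions on $(0,T)$.

**(CRw)** For every admissible pair, $G$ has locally bounded variation on $(0,T)$ and $G'\ge\Gamma$ a.e.

### The scheme

A *discrete solution* of size $\tau$ consists of a locally finite partition $0=t_0<t_1<\cdots$ of $I$, sampling times $\sigma_i$, and maps $z:I\to D$ and $\zeta:I\to X$. For $t\in(t_i,t_{i+1}]$ write

$$\underline t=t_i,\qquad\bar t=t_{i+1},\qquad\sigma(t)=\sigma_i,\qquad\psi_t=\phi_{\sigma_i,z(t_i)},$$

and put $\underline0=\bar0=0$. We require $|\sigma(t)-t|\le\tau$, $z(0)=u_0$, and

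$$z(t)\ \text{ minimizes }\ y\mapsto(t-\underline t)\,\psi_t\Big(\frac{y-z(\underline t)}{t-\underline t}\Big)+\mathcal E_t(y)\qquad(t>0), \tag{2}$$

$$\zeta(t)\in F_t(z(t)),\qquad-\zeta(t)\in\partial\psi_t\Big(\frac{z(t)-z(\underline t)}{t-\underline t}\Big)\qquad(0<t<T). \tag{3}$$

A negative sampling time is allowed and means an initial pause. In that case $\psi_t$ is $0$ at $0$ and $+\infty$ elsewhere, $m_{N,w}(\sigma_i)=0$, and (3) is replaced by $\zeta=0$.

A sequence of discrete solutions with $\tau_n\to0$ is *consistent* if its sampling times satisfy two conditions.

**(C1)** For a.e. $t$: whenever $y_n\to y$ in some $K_N$, $v_n\to v$ and $\xi_n\to\xi$,

$$\phi_{t,y}(v)\le\liminf_n\phi_{\sigma_n(t),y_n}(v_n),\qquad\phi^*_{t,y}(\xi)\le\liminf_n\phi^*_{\sigma_n(t),y_n}(\xi_n).$$

**(C2)** $\sup_n m_{N,w}\circ\sigma_n\in L^1(I_N)$ for all $N$ and all $w\in W_0$.

Both conditions pass to subsequences. Both are automatic if $\phi$ does not depend on time.

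> **Theorem.** Assume (E1)–(E3), (D1)–(D4) and (SR), and let $u_0\in D$.
>
> **(a) Energy solutions.** Under (CR), an admissible pair solves (1), and $G$ is constant on $[0,T)$. If $T<\infty$, then $G(T)\le G(0)$.
>
> **(b) Lyapunov solutions.** Assume (CRw), and assume that the conclusion of (E3) includes $\mathcal E_t(y_n)\to\mathcal E_t(y)$. Then an admissible pair solves (1) and, for $s=0$ and for a.e. $s$, satisfies $G(t)\le G(s)$ for all $t\ge s$.
>
> **(c) Convergence.** Under (CR), every consistent sequence with measurable $\zeta_n$ has a subsequence and a pair $(u,\xi)$ as in (a) such that, for all $t<T$,
> $$z_n(t)\to u(t),\qquad\mathcal E_{\bar t_n}(z_n(\bar t_n))\to\mathcal E_t(u(t)),$$
> $$\int_0^{\bar t_n}\psi_{n,r}(u_n'(r))\,dr\to\int_0^t\phi(u'),\qquad\int_0^{\bar t_n}\psi^*_{n,r}(-\zeta_n(r))\,dr\to\int_0^t\phi^*(-\xi).$$
> Here $u_n$ is the piecewise affine interpolant of the nodal values of $z_n$. If $T<\infty$ and $G(T)=G(0)$, these limits also hold at $t=T$.

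This is Ruf's theorem, except at the times where its printed form is false. Section 6 gives the comparison and the counterexamples. Sections 3–5 contain the whole proof.

## 3. Discrete solutions

For a discrete solution with affine interpolant $u$, put $d(0)=0$ and

$$A(t)=\int_0^t\psi_r(u'(r))\,dr,\qquad d(t)=(t-\underline t)\,\psi_t\Big(\frac{z(t)-z(\underline t)}{t-\underline t}\Big),$$

$$J(t)=A(\underline t)+d(t)+\mathcal E_t(z(t)),\qquad R(t)=\mathcal E_0(u_0)\exp\int_0^tf .$$

At a node, $J(t_i)=A(t_i)+\mathcal E_{t_i}(z(t_i))$.

**Lemma 1.** *The function $J-R$ is nonincreasing, and $J\le R$. If $s$ is not a node, $\sigma(s)\ge0$ and $J'(s)$ exists, then*

$$\psi_s^*(-\zeta(s))-P_s(z(s),\zeta(s))\le-J'(s). \tag{4}$$

*Proof.* Let $t_i\le s<t\le t_{i+1}$ and $\psi=\psi_t$. Put $\lambda=(s-t_i)/(t-t_i)$ and $v=(z(s)-z(t_i))/(s-t_i)$, with $v=0$ if $s=t_i$. Testing (2) with $y=z(s)$ gives

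$$J(t)-J(s)\le\big[(t-t_i)\psi(\lambda v)-(s-t_i)\psi(v)\big]+\mathcal E_t(z(s))-\mathcal E_s(z(s)). \tag{5}$$

The bracket is nonpositive by convexity. So if $J(s)\le R(s)$, then (E2) gives

$$J(t)-J(s)\le R(s)\int_s^tf\le R(t)-R(s).$$

Since $J(0)=R(0)$, induction with $s=t_i$ gives $J\le R$. The same inequality then gives monotonicity.

For $s>t_i$, the bracket divided by $t-s$ equals

$$\psi(v)-\frac{\psi(v)-\psi(\lambda v)}{1-\lambda}.$$

By (D4) and (3), this tends to $\psi(v)+\langle\zeta(s),v\rangle=-\psi^*(-\zeta(s))$ as $t\downarrow s$. Divide (5) by $t-s$, take the lower limit, and use (E2). ∎

**Lemma 2.** *There is a consistent sequence with $d_n\to0$ a.e.*

*Proof. Sampling times.* For each $N$, take countable bases of the compact metrizable spaces $K_N\times\{\|v\|\le N\}$ and $K_N\times\{\|\xi\|\le N\}$. For their members $O$ and for $w\in W_0$, consider on $I_N$ the functions

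$$\arctan\inf_O\phi_t,\qquad\arctan\inf_O\phi_t^*,\qquad m_{N,w}(t).$$

They are measurable by the projection part of the selection theorem. Extend them by zero to $\mathbb R$ and list them all as $g_1,g_2,\dots$, multiplied by positive constants so that $\sum_j\|g_j\|_1<\infty$. Then

$$\omega(r)=\sum_j\|g_j(\cdot-r)-g_j\|_1\to0\qquad(r\to0).$$

Choose $0<\tau_n<\min(r^*,4^{-n})$ with $\omega\le2^{-n}$ on $[0,\tau_n]$. Let $\sigma_n(t)$ be the largest point of the grid $a+\tau_n\mathbb Z$ strictly below $t$. If $a$ is uniformly distributed on $[0,\tau_n]$, so is $t-\sigma_n(t)$. By Fubini's theorem, some shift $a$ therefore satisfies

$$\sum_j\|g_j\circ\sigma_n-g_j\|_1\le2^{-n}.$$

With these shifts, $g_j\circ\sigma_n\to g_j$ a.e. with an integrable majorant, for every $j$. This gives (C2).

For (C1), take $N>t$ large enough to accommodate the given sequences. For each basic neighbourhood $O$ of $(y,v)$,

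$$\liminf_n\phi_{\sigma_n(t),y_n}(v_n)\ge\lim_n\inf_O\phi_{\sigma_n(t)}=\inf_O\phi_t .$$

Shrink $O$ and use (D3). The same argument applies to $\phi^*$.

*Nodes.* Starting from a node $t_i$, solve (2) for all times up to the next grid point, or up to $T$ if that comes first. Minimizers exist by (D1), (D3) and (E1), and (SR) supplies (3). If $d(t)>\sqrt{\tau_n}$ at one of these times, end the step at such a time. Otherwise keep the whole step.

Each step of the first kind increases $A$ by more than $\sqrt{\tau_n}$. By Lemma 1, only $O(\tau_n^{-1/2})$ of them meet $I_N$. Hence the partition is locally finite, and $d_n\le\sqrt{\tau_n}$ on $I_N$ outside a set of measure $O(\sqrt{\tau_n})$. The Borel–Cantelli lemma gives $d_n\to0$ a.e. ∎

The early stopping, and the property $d_n\to0$, are needed only for (b).

## 4. Passing to the limit

**Proposition 3.** *Every consistent sequence has a subsequence along which $A_n\to A$ and $J_n\to J$ pointwise, and for which there is a curve $u$ with $u(0)=u_0$ and the following properties. Put*

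$$h=\liminf_n(-J_n'),\qquad b_n(t)=\psi^*_{n,t}(-\zeta_n(t)),\qquad\Delta(t)=J(t)-A(t)-\mathcal E_t(u(t)).$$

**(i)** *$z_n(s_n)\to u(t)$ whenever $s_n\to t$. Moreover, $\Delta\ge0$ and $\Delta(0)=0$.*

**(ii)** *$\int_s^t\phi(u')\le A(t)-A(s)$ for $s\le t$.*

**(iii)** *$h\in L^1_{\rm loc}(I)$, and $\int_s^th\le J(s)-J(t)$ for $s\le t$.*

**(iv)** *For a.e. $t$, every subsequence with $-J_n'(t)\to h(t)$ has a further subsequence along which $P_t(z_n(t),\zeta_n(t))$ converges, $\zeta_n(t)\to\eta\in F_t(u(t))$ and $b_n(t)\to b$, where*

$$\phi^*(-\eta)\le b\le h(t)+P(\eta).$$

*Proof.* All estimates are on compact time intervals, and a diagonal argument handles $T=\infty$. By Lemma 1, the functions $A_n$, $d_n$ and $\mathcal E_t(z_n(t))$ are uniformly bounded. Helly's theorem applies to $A_n$ and $J_n-R$.

**(i)** By (D1), for $s\le t$,

$$\|u_n(t)-u_n(s)\|\le C\big(t-s+A_n(t)-A_n(s)\big), \tag{6}$$

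and $\|z_n(t)-u_n(\underline t_n)\|\le C(t-\underline t_n+d_n(t))$. So all values of all $z_n$ lie in one $K_N$. By (C2), for each $w\in W_0$ there is an integrable $M_w$ with $0\le\psi^\circ_{n,r}(w)\le M_w(r)$. Fenchel's inequality gives

$$\langle u_n(t)-u_n(s),w\rangle\le A_n(t)-A_n(s)+\int_s^t\psi^\circ_{n,r}(w)\,dr, \tag{7}$$

$$\langle z_n(t)-u_n(\underline t_n),w\rangle\le d_n(t)+\int_{\underline t_n}^t\psi^\circ_{n,r}(w)\,dr. \tag{8}$$

Apply (7) to $\pm kw$, with $k\in\mathbb N$, and divide by $k$. The absolute increments of $\langle u_n,w\rangle$ over disjoint intervals with union $B$ then sum to at most

$$\frac Ck+\frac1k\int_B(M_{kw}+M_{-kw}).$$

Thus the functions $\langle u_n,w\rangle$ are uniformly absolutely continuous. The same scaling shows that the left side of (8) tends uniformly to zero.

By Arzelà–Ascoli in a ball of $V$, along a subsequence $u_n(s_n)$ and $z_n(s_n)$ both tend to a limit $u(t)$ whenever $s_n\to t$. Each $\langle u,w\rangle$, $w\in W_0$, is absolutely continuous. Finally, Lemma 1 gives

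$$A_n(t)+\mathcal E_{\bar t_n}(z_n(\bar t_n))\le J_n(\bar t_n)\le J_n(t)+R(\bar t_n)-R(t).$$

Lower semicontinuity yields $\Delta(t)\ge0$. Clearly $\Delta(0)=0$.

**(ii)** At a.e. time, $A$ and all $\langle u,w\rangle$, $w\in W_0$, are differentiable. At such a time the difference quotients of $u$ are bounded, by the limit of (6). They therefore converge to some $u'(t)$ with $\|u'(t)\|\le C(1+A'(t))$. This bound is integrable. The identity $\langle u(t)-u_0,w\rangle=\int_0^t\langle u',w\rangle$ thus extends from $W_0$ to $W$, and $u$ is a curve.

Put $q_w(t)=\limsup_n\psi^\circ_{n,t}(w)$. Pass to the limit in (7) by the reverse Fatou lemma, and differentiate:

$$\langle u',w\rangle\le A'+q_w\quad\text{a.e.},\qquad w\in W_0. \tag{9}$$

We claim that $q_w(t)\le\phi^\circ_{t,u(t)}(w)$ whenever (C1) holds at $t$ and $M_w(t)$, $M_{2w}(t)$ are finite. Choose $v_n$ with

$$\langle v_n,w\rangle-\psi_{n,t}(v_n)\ge\max\{0,\ \psi^\circ_{n,t}(w)-1/n\}.$$

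Then $2\psi_{n,t}(v_n)\le\langle v_n,2w\rangle\le\psi_{n,t}(v_n)+M_{2w}(t)$, so $v_n$ is bounded by (D1). Take a subsequence that realizes $q_w(t)$ and has $v_n\to v$. Since $z_n(\underline t_n)\to u(t)$, (C1) gives $q_w(t)\le\langle v,w\rangle-\phi_{t,u(t)}(v)$. This proves the claim.

For a.e. $t$, the convex function $\phi^\circ_{t,u(t)}$ is finite on $W_0$ by (D2) and bounded near $0$ by (D1). It is therefore locally bounded, hence continuous, on $W$. Also $\phi_{t,u(t)}$ is lower semicontinuous, because its sublevels are bounded and sequentially closed. The Fenchel–Moreau theorem and (9) give

$$\phi(u'(t))=\sup_{w\in W_0}\big[\langle u'(t),w\rangle-\phi^\circ_{t,u(t)}(w)\big]\le A'(t).$$

Integration proves (ii).

**(iii)** Since $J_n-R$ is nonincreasing, $-J_n'\ge-R'$ a.e. and $\int_s^t(-J_n')\le J_n(s)-J_n(t)$. Apply Fatou's lemma.

**(iv)** For a.e. $t\in(0,T)$, the numbers $h(t)$ and $f(t)$ are finite, (C1) holds, and (4) holds for all large $n$. With $p_n=P_t(z_n(t),\zeta_n(t))$, we have

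$$0\le b_n(t)\le-J_n'(t)+p_n,\qquad p_n\le f(t)R(t). \tag{10}$$

Along the given subsequence, $b_n(t)$ and $p_n$ are therefore bounded. So is $\zeta_n(t)$, by (D1). Extract limits of all three and apply (E3) and (C1). ∎

## 5. Proof of the theorem

Take a consistent sequence, which exists by Lemma 2, and apply Proposition 3. By (iv), the set

$$\Sigma(t)=\{\eta\in F_t(u(t)):\ \phi^*(-\eta)-P(\eta)\le h(t)\}$$

is nonempty for a.e. $t$. Its graph is measurable. Let $\xi$ be **any** measurable selection. Since $-h\le P(\xi)\le fR$ and $0\le\phi^*(-\xi)\le h+fR$, the pair $(u,\xi)$ is admissible. By (ii), (iii) and the definition of $\Sigma$,

$$G(t)-G(s)\le\Delta(s)-\Delta(t)\le\Delta(s)\qquad(s\le t). \tag{11}$$

In particular, $G\le G(0)$ on $I$. No chain rule has been used so far.

**Proof of (a).** Fix $s\in(0,T)$ and repeat the construction with initial time $s$ and initial value $u(s)$. Follow $(u,\xi)$ up to time $s$ and the new pair afterwards. This gives an admissible pair whose function $\widehat G$ satisfies $\widehat G(0)=G(0)$ and $\widehat G(t)\le G(s)$ for $t\ge s$.

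By (CR), $\widehat G$ agrees a.e. with a nondecreasing function. It is lower semicontinuous at $0$, so $\widehat G\ge G(0)$ a.e. Hence $G(s)\ge G(0)$.

Thus $G$ is constant on $[0,T)$. Now (CR) gives $\Gamma=0$ a.e., which is (1).

**Proof of (b).** Use the sequence of Lemma 2. For a.e. $s$ we have $d_n(s)\to0$, and $\mathcal E_s(z_n(s))\to\mathcal E_s(u(s))$ along a subsequence from (iv). Since

$$J_n(s)\le A_n(s)+d_n(s)+\mathcal E_s(z_n(s)),$$

it follows that $\Delta(s)=0$. By (11), $G(t)\le G(s)$ for all $t\ge s$. Then (CRw) gives $0\le\Gamma\le G'\le0$ a.e.

**Proof of (c).** The proof of (a) applies to the given sequence and to every selection $\xi$. Hence every inequality leading to (11) is an equality when $s=0$ and $t<T$:

$$\Delta(t)=0,\quad A(t)=\int_0^t\phi(u'),\quad J(0)-J(t)=\int_0^th,\quad\phi^*(-\xi)-P(\xi)=h\ \text{ a.e.} \tag{12}$$

The monotone functions $A_n$ and $J_n-R$ have continuous limits on $[0,T)$, so they converge locally uniformly there. Therefore $A_n(\bar t_n)\to\int_0^t\phi(u')$ and

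$$\mathcal E_{\bar t_n}(z_n(\bar t_n))=J_n(\bar t_n)-A_n(\bar t_n)\to\mathcal E_t(u(t)).$$

It remains to treat $b_n$. For a.e. $t$, *every* $\eta\in\Sigma(t)$ satisfies

$$-\eta\in\partial\phi(u'(t))\qquad\text{and}\qquad\phi^*(-\eta)=h(t)+P(\eta).$$

Otherwise the selection theorem would give a selection violating (1) or (12) on a set of positive measure. By (D4), the number $\phi^*(-\eta)=\langle-\eta,u'(t)\rangle-\phi(u'(t))$ is the same for all these $\eta$. So every limit $b$ in (iv) equals $\phi^*(-\xi(t))$.

Let $S<T$. Dominated convergence gives $(h+J_n')^+\to0$ in $L^1(0,S)$. By (12), $\limsup_n\int_0^S(-J_n')\le\int_0^Sh$. Together these give $-J_n'\to h$ in $L^1(0,S)$, and hence a.e. on $(0,T)$ along a subsequence.

Now (iv) shows that $b_n\to\phi^*(-\xi)$ a.e. We have $0\le b_n\le R'-J_n'$, by (4) and (E2) outside the pause and by monotonicity during it. These majorants converge in $L^1(0,S)$, so $b_n$ does too.

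If $T<\infty$ and $G(T)=G(0)$, the same argument runs on $[0,T]$. ∎

## 6. Comparison with the printed statement

Nothing in this section is used in the proof.

### The hypotheses

Our hypotheses follow from those of [R, §2.1], which are in force throughout that chapter.

- Ruf's spaces are weak\*-closed subspaces of duals of separable spaces, hence are themselves such duals.
- His compactness and compatibility assumptions make convergence in his auxiliary energy topology equal to weak\* convergence on bounded energy sublevels. This gives (E1), (E3) and (D3).
- (E2), (D1), (D2) and (SR) are his time-dependence, growth and sum-rule assumptions, rewritten using the comparability of energies at different times.
- His radial differentiability assumption gives (D4), because $\langle\eta,v\rangle$ is a subgradient of $\lambda\mapsto\phi(\lambda v)$ at $1$.

Condition (D2) also follows from his radial superlinearity, read for weak\*-convergent velocities as it is in his proof. Indeed, suppose $m_{N,w}$ is unbounded on $I_N$. Then there are $s_n\in I_N$, $y_n\in K_N$ and $v_n$ with $\phi_{s_n,y_n}(v_n)\le\lambda_n:=\langle v_n,w\rangle\to\infty$. By (D1), a subsequence of $\hat v_n=v_n/\lambda_n$ has a limit, and this limit is nonzero. Yet $\theta\phi_{s_n,y_n}(\hat v_n/\theta)\le1$ once $\theta\lambda_n\ge1$, which radial superlinearity forbids.

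### The scheme

The description in [R] uses the step length $\tau$ on a nonuniform partition, and it evaluates $\phi$ at different times in different formulas. We use the frozen-time problem (2), for which its one-step estimate is derived. Conditions (C1) and (C2) make precise the two properties of the sampling times that its limit passage needs. For time-independent $\phi$ and uniform partitions, the schemes coincide.

### Three necessary corrections

1. [R] asserts the energy identity also at $t=T<\infty$. Example 1 disproves this. The identity does hold at $T$ whenever the energy of the solution is continuous there.
2. [R] asserts the Lyapunov inequality for every starting time $s$. Example 2 disproves this.
3. [R] states radial differentiability in two forms and calls them equivalent. The first is that $\phi^*$ is constant on each $\partial\phi(v)$. The second, which its proof uses, is that $\lambda\mapsto\phi(\lambda v)$ is differentiable at $1$ whenever $\partial\phi(v)\ne\emptyset$. Example 3 shows that the first form alone does not suffice for a general pairing.

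In Examples 1 and 2, all spaces are Euclidean and

$$\phi(v)=\tfrac12|v|^2+\tfrac14(v_1^-)^4 .$$

"Finite action" means $\int[\phi(u')+\phi^*(-\xi)]<\infty$. We use Young's inequality in the form

$$\mu^{3/2}v_1^-\le\tfrac34\mu^2+\tfrac14(v_1^-)^4\qquad(\mu\ge0). \tag{13}$$

**Example 1 (the final time).** Let $T=1$, $D=[0,\infty)\subset\mathbb R$, and

$$\mathcal E_t(0)=1,\qquad\mathcal E_t(x)=4+3x-3(1-t)^{2/3}x^{1/3}\quad(x>0).$$

For $x>0$ let $F=\{\partial_x\mathcal E\}$ and $P=\partial_t\mathcal E$, with $P=0$ at $t=1$. At $x=0$ let $F=\mathbb R$ and $P=0$. Since $\mathcal E_t(x)\ge2+2x$ for $x>0$, (E2) holds with $f(t)=(1-t)^{-1/3}$. Lower semicontinuity, closedness and the sum rule are immediate.

For $t\le S<1$ and small $x>0$, we have $\phi^*(-\xi)\ge c_Sx^{-4/3}$. By (13), finite action on $(0,S)$ makes $(x')^-/x$ integrable on $\{x>0\}$. Such a curve cannot reach $0$ from a positive value. Its energy can therefore only jump upwards, and (CR) holds.

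For $x(0)=1$, problem (1) is the locally Lipschitz equation $x'=(\phi')^{-1}\big(((1-t)/x)^{2/3}-3\big)$. Its unique solution is $x(t)=1-t$. The energy equals $4$ for $t<1$ and $1$ at $t=1$. Hence $G(1)=G(0)-3$.

**Example 2 (exceptional starting times).** Put $a_0=0$ and $a_k=2^{-k}$ for $k\ge1$. In $\mathbb R^3$, let $L_k$ be the closed ray from $(a_k,0,0)$ in the direction $\ell_k=(1,a_k,a_k^2)$. The branches $L_k$, $k\ge1$, are disjoint and accumulate only on the axis $L_0$. Let $D=\bigcup_{k\ge0}L_k$ and

$$\mu(x)=e^{-x}\sum_{k\ge0}2^{-k}|x-a_k|^{-2/3}.$$

This function is integrable on $[0,\infty)$, continuous into $(0,\infty]$, and infinite exactly at the $a_k$. For $u\in L_k$ with first coordinate $x$, counting each branch point as part of its branch, set

$$\mathcal E(u)=1-a_k+\int_x^\infty\mu,\qquad F(u)=\{\xi:\xi\cdot\ell_k=-\mu(x)\},\qquad P=0 .$$

The energy is lower semicontinuous. Bounded forces keep $x$ away from every $a_k$, so (E3) holds with convergence of energies. A point with $\mu(x)=\infty$ is never a minimizer in (SR), since moving forward lowers the energy at an infinite rate. At other points, (SR) is Fermat's rule along the ray.

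To check (CRw), note that $\phi^*(-\xi)\ge\mu(x)^2/6$ for $\xi\in F(u)$. Along a pair of finite action, both $\mu(x)|x'|$ and $\mu(x)^{3/2}(x')^-$ are therefore integrable. The first bound makes $\int_{x(t)}^\infty\mu$ absolutely continuous, with derivative $\xi\cdot u'$.

The function $\mu^{3/2}$ is not integrable on either side of a branch point. So the second bound prevents $x$ from reaching $a_k$ from the right or leaving it to the left. Each set $\{t:u(t)\in L_k\}$, $k\ge1$, is thus an interval. The remaining part of the energy has variation at most $2\sum_k a_k$ and derivative zero a.e. This proves (CRw).

Any solution starting at the origin satisfies $\nabla\phi(x'\ell_k)\cdot\ell_k=\mu(x)>0$, so $x'>0$ a.e. It cannot leave a branch once it has moved into it. It therefore follows the axis for an initial time interval and crosses branch points. At such a crossing time, $G(s+)=G(s)+a_k$. No solution satisfies the Lyapunov inequality for every $s$.

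**Example 3 (the two forms of radial differentiability).** Let $V=\mathbb R^2$, $X=\mathbb R$ and $\langle\xi,v\rangle=\xi v_1$. This is allowed, since [R] does not require $X$ to separate $V$. On $D=[0,\infty)\times\{0\}$ put

$$\mathcal E(x,0)=1+3e^{-x},\qquad F(x,0)=(-\infty,-4e^{-x}],\qquad P=0,$$

$$\phi_{(x,0)}(v)=\begin{cases}\max\{v_1^2,\ 2e^{-x}v_1+v_2\}&\text{if }v_1-3\le v_2\le v_1,\\+\infty&\text{otherwise.}\end{cases}$$

The minimum of $\phi$ over $v_2$ is $v_1^2$. So $\phi^*(\xi)=\xi^2/4$ and $\partial\phi(v)\subset\{2v_1\}$, and the first form holds. The growth, semicontinuity and closedness assumptions are immediate.

For $\theta<1/5$, the minimizer starting from $(x,0)$ has velocity $(\kappa,0)$ with $\kappa=2e^{-x}$, because $3e^{-x-\theta\kappa}\in[\kappa,2\kappa]$. The force $-2\kappa$ verifies (SR). Finite action forces $x'\ge0$, which gives both chain rules.

However, every solution of (1) has $2x'=-\xi\ge4e^{-x}$, and hence

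$$G'=(-\xi-3e^{-x})\,x'>0 .$$

There is neither an energy solution nor a Lyapunov solution.
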